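\documentclass[aps,prl,noshowpacs,fleqn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\Large \sc Neutrino oscillations: Inevitability of the measurement back reaction}

\vspace{21pt}

\noindent\textbf{An ideal flavour measurement can change the mean energy of an
oscillating neutrino beam. Ahluwalia and Schritt required this back reaction to
vanish, conjectured that all flavours share one mean energy, and solved that
condition for three flavours. Their solution disagrees with the data, and they
inferred that neutrinos have non-standard interactions or a sterile partner.
Whether either remedy works was left open. Here we derive the conjecture from
the conservation requirement and solve it for any number of sterile neutrinos.
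For a spectrum without repeated splittings, the measured parameters of the
electron flavour force an active-sterile mixing angle above 42 degrees. If
conservation is demanded of the exact relativistic energies, no sterile sector
works at all. Non-standard propagation of three flavours would need a matter
potential about thirty times the standard one. We also obtain a lower bound on
the back reaction that weakly mixed heavy states cannot reduce, whatever their
number and masses.}
\vspace{11pt}

Our central result replaces the two constraints of Ref.~\cite{AS} by three sum
rules. They are necessary and sufficient, contain only the three known masses
and the $3\times3$ block of the mixing matrix, and come with a formula for the
sterile masses. We know of no earlier extension of Ref.~\cite{AS} beyond three
flavours. It is well known that conservation laws restrict ideal
measurements~\cite{WAY}, that projective measurements can change the mean
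energy~\cite{work}, and that oscillations respect energy conservation once source
and detector are included~\cite{QFT}. Those arguments do not decide whether new
neutrino physics can make the mean exchange vanish for beams of active flavour,
which is the question treated here.
\vspace{11pt}

We keep the kinematics of Ref.~\cite{AS}. All mass eigenstates have momentum $p$,
which the measurement leaves unchanged. With $N$ sterile neutrinos and $n=3+N$,
the Hamiltonian is $H=p+M/2p$, where $M=U\diag(m_k^2)U^\dagger$ and
$U_{\ell k}=\langle\nu_\ell\vert\nu_k\rangle$. The indices $\alpha,\beta$ run over
$e,\mu,\tau$, and $i$ over the three known mass eigenstates. Separating these from
the rest in the usual way~\cite{Blennow}, we write
\begin{equation}
U=\begin{pmatrix}V&\Theta\\ Z&X\end{pmatrix},\qquad
\eta:=1-VV^\dagger=\Theta\Theta^\dagger,\qquad G:=V^\dagger V .
\end{equation}
The largest eigenvalue $\Vert\eta\Vert$ is the squared sine of the largest
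active-sterile angle. For $N=1$ it equals $\sum_\alpha|U_{\alpha4}|^2$. Mass
eigenstates with no active component are never populated, and we drop them. The
eigenspace with projector $\Pi_k$ is then spanned by the three vectors
$\Pi_k\ket{\nu_\alpha}$. We assume throughout that the three known levels are
non-degenerate and that $V$ is invertible with no vanishing entry. We denote by
$\Delta>0$ the largest mass-squared splitting among the known states, and set
$r:=\Delta m^2_{21}/\Delta$.
\vspace{11pt}

Consider a beam born as $\nu_\alpha$, with mean energy
$\langle E_\alpha\rangle=H_{\alpha\alpha}$, and measure its flavour at time $t$.
The outcomes are $e$, $\mu$, $\tau$ and `none of these', with projectors
$Q_\beta=\ket{\nu_\beta}\bra{\nu_\beta}$ and $S=1-\sum_\beta Q_\beta$. By the
projection rule~\cite{Luders}, the mean energy per neutrino changes by
\begin{equation}
D_\alpha(t)=\bra{\nu_\alpha}e^{iHt}Ke^{-iHt}\ket{\nu_\alpha}-\langle E_\alpha\rangle,
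\qquad K:=\sum_\beta Q_\beta HQ_\beta+SHS .
\label{eq:D}
\end{equation}
We say that the beams conserve energy if $D_e$, $D_\mu$ and $D_\tau$ vanish on an
interval of times. We call the spectrum non-resonant if no difference $E_k-E_i$
between another level and a known level equals the difference of any other
ordered pair of levels.
\vspace{11pt}

The conjecture can now be proved. \emph{Let $H$ be Hermitian, and let either
$N\le1$ or the spectrum be non-resonant. The beams conserve energy if and only
if, for some number $E$,}
\begin{equation}
\langle E_e\rangle=\langle E_\mu\rangle=\langle E_\tau\rangle=E,\qquad SHS=E\,S .
\label{eq:flat}
\end{equation}
\emph{In that case $N\le3$.} Equation~(\ref{eq:flat}) says that $K$ is $E$ times the
identity, so its sufficiency is immediate.
\vspace{11pt}

For necessity, first take $N\le1$. Every outcome is then a single flavour $\ell$,
and $D_\ell=\sum_{\ell'}P_{\ell\ell'}(\langle E_{\ell'}\rangle-\langle E_\ell\rangle)$
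with $P_{\ell\ell'}=P(\nu_\ell\to\nu_{\ell'})$. The rows and columns of $P$ sum to
one. This gives $\sum_\ell D_\ell=0$, so that the sterile beam conserves energy if
the active ones do. It also gives the standard Dirichlet form identity
\begin{equation}
\sum_\ell\langle E_\ell\rangle D_\ell
=-\frac12\sum_{\ell,\ell'}P_{\ell\ell'}
\big(\langle E_\ell\rangle-\langle E_{\ell'}\rangle\big)^2 .
\label{eq:dir}
\end{equation}
Two flavours thus have equal mean energies unless $P_{\ell\ell'}$ vanishes on the
interval, and hence, by analyticity, at all times. The active flavours oscillate
into each other because they all overlap $\nu_1$. The sterile flavour is reached
from one of them, or it would have been dropped. This proves Eq.~(\ref{eq:flat}).
\vspace{11pt}

Now take any $N$ and a non-resonant spectrum. The coefficient of
$e^{i(E_k-E_i)t}$ in $D_\alpha$ is $\bra{\nu_\alpha}\Pi_kK\ket{\nu_i}V^*_{\alpha i}$.
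It must vanish for each $\alpha$, so $\Pi_kK\ket{\nu_i}=0$ for $k\ne i$, and each
$\nu_i$ is an eigenvector of $K$. So is each $\nu_\alpha$, with eigenvalue
$\langle E_\alpha\rangle$. No $\nu_\alpha$ is orthogonal to any $\nu_i$, and
therefore all six vectors share one eigenvalue $E$. Since $SK=SHS$,
\begin{equation}
SH(1-S)\ket{\nu_i}=(E_i-E)\,S\ket{\nu_i}.
\end{equation}
The vectors $(1-S)\ket{\nu_i}$ span the active space because $V$ is invertible.
Hence the span of the six vectors is invariant under $H$. It contains the active
flavours, so it is the whole space. Thus $K=E$ and $n\le6$.
\vspace{11pt}

To solve Eq.~(\ref{eq:flat}), write $E=p+\bar m^2/2p$ and define
$\lambda_i:=m_i^2-\bar m^2$, $\lambda:=\diag(\lambda_i)$ and
$R:=(V^\dagger)^{-1}-V$. \emph{A sterile sector that satisfies
Eq.~(\ref{eq:flat}), with given $V$ and $\lambda$, exists if and only if}
\begin{equation}
\sum_{i=1}^3\Big(|V_{\alpha i}|^2-|R_{\alpha i}|^2\Big)\big(m_i^2-\bar m^2\big)=0,
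\qquad\alpha=e,\mu,\tau .
\label{eq:sum}
\end{equation}
\emph{The non-zero values of $m_j^2-\bar m^2$, $j>3$, are then the non-zero
eigenvalues of}
\begin{equation}
-\lambda\,(G^{-1}-1).
\label{eq:masses}
\end{equation}
For unitary $V$ we have $R=0$. Eliminating $\bar m^2$ then returns the two
equations solved in Ref.~\cite{AS}.
\vspace{11pt}

For the proof, put $Y:=V^{-1}\Theta$ and $\Lambda:=\diag(m_j^2-\bar m^2)_{j>3}$.
Unitarity gives $Z=-XY^\dagger$ and $X(1+Y^\dagger Y)X^\dagger=1$, so $X$ is
invertible. The sterile block of $M-\bar m^2$ is
$X(Y^\dagger\lambda Y+\Lambda)X^\dagger$. It vanishes exactly when
$\Lambda=-Y^\dagger\lambda Y$. As $\Theta Y^\dagger=\eta(V^\dagger)^{-1}=R$, the active
block is then $V\lambda V^\dagger-R\lambda R^\dagger$, whose diagonal is the left
side of Eq.~(\ref{eq:sum}). The identity $YY^\dagger=G^{-1}-1$ yields
Eq.~(\ref{eq:masses}). Conversely, any $V$ with $\eta\ge0$ has a unitary completion
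with $N=\mathrm{rank}\,\eta$. Define $\Lambda:=-Y^\dagger\lambda Y$, diagonalise it by
a rotation of the extra states, and take $\bar m^2$ large enough for all squared
masses to be positive. The same computation shows that Eq.~(\ref{eq:sum}) implies
Eq.~(\ref{eq:flat}). This use of a vanishing block parallels the exact seesaw
relation~\cite{Xing}, where it is the active block of the mass matrix that
vanishes.
\vspace{11pt}

The sum rules cannot be met with small mixing. \emph{If $\eta_{ee}<1/2$ and
$y_0\le1/3$, every solution obeys}
\begin{equation}
\Vert\eta\Vert\ \ge\ \frac{1-3y_0}{2-4y_0},\qquad\mbox{where}\quad
y_0:=\frac{|V_{e3}|^2+r}{1-2\eta_{ee}} .
\label{eq:bound}
\end{equation}
The right side is at most $1/2$, so we may suppose $\Vert\eta\Vert\le1/2$. Then
$RR^\dagger=\eta^2(1-\eta)^{-1}\le\eta$. For either mass ordering, an affine map
sends the $m_i^2$ to numbers $x_i$ with $\{x_1,x_2\}=\{0,r\}$ and $x_3=1$. Let $y$ be
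the image of $\bar m^2$. In the electron sum rule the three coefficients add up to
at least $1-2\eta_{ee}$, and their sum weighted by the $x_i$ is at most
$|V_{e3}|^2+r$. Hence $y\le y_0$. Adding the three sum rules and using
$R^\dagger R=G^{-1}-2+G$, we find
\begin{equation}
h_3(1-y)=h_1(y-x_1)+h_2(y-x_2),\qquad h_i:=2-(G^{-1})_{ii}\in[0,1].
\end{equation}
Thus $h_3\le2y_0/(1-y_0)$. Together with $(G^{-1})_{33}\le(1-\Vert\eta\Vert)^{-1}$,
this is Eq.~(\ref{eq:bound}).
\vspace{11pt}

As experimental input we adopt $r\le0.035$, $|V_{e3}|^2\le0.03$ and
$\eta_{ee}\le0.1$. The first covers the $3\sigma$ ranges of Ref.~\cite{NuFit}. The
others are weaker than the $3\sigma$ limits $|V_{e3}|\le0.16$ and $\eta_{ee}\le0.06$,
obtained without unitarity for new splittings above
$10^{-2}\,\mathrm{eV}^2$~\cite{Parke}. Constraints on the electron row for a fourth
state of free mass are given in Ref.~\cite{GG}. Our input implies $y_0<0.082$, and
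so
\begin{equation}
\Vert\eta\Vert>0.45 .
\label{eq:45}
\end{equation}
This is an active-sterile angle above $42^\circ$. No information on the muon or tau
rows, on $\delta_{CP}$, or on the absolute mass scale has been used.
\vspace{11pt}

The constant in Eq.~(\ref{eq:45}) is close to optimal. To see this, we find the
solutions in which $\nu_1$ and $\nu_2$ are purely active. Here
$V=U_0\,\diag(1,1,\sqrt g)$ with $U_0$ unitary, and Eq.~(\ref{eq:sum}) becomes the
three-flavour condition for $U_0$ with $\lambda_3$ replaced by $(2-1/g)\lambda_3$.
With $u_i:=|(U_0)_{ei}|^2$, the electron rule and the sum of the three rules read
\begin{equation}
(u_1-u_3)\lambda_1+(u_2-u_3)\lambda_2=0,\qquad
(2-1/g)\lambda_3=-\lambda_1-\lambda_2 .
\end{equation}
The remaining rule holds automatically if $\theta_{23}=\pi/4$ and
$\cos\delta_{CP}=0$. Take these values, with $u=(0.677,0.301,0.022)$ and $r=0.03$, as
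a reference point. Then $|2-1/g|\approx0.012$, and we have an exact solution with
$\Vert\eta\Vert=1-g\approx0.50$.
\vspace{11pt}

This family is in conflict with tau appearance. Since $u_1,u_2>u_3$, the value
$\bar m^2$ lies between $m_1^2$ and $m_2^2$, and $g=1/2+O(r)$. By
Eq.~(\ref{eq:masses}), $\nu_4$ is then the mirror image of $\nu_3$ about the solar
pair. As $r\to0$, the active block of the evolution operator over a distance $L$
becomes $U_0\,\diag(1,1,\cos2\phi)\,U_0^\dagger$ up to a phase, where
$\phi=\Delta L/4p$. So $P(\nu_\mu\to\nu_\tau)$ is $\sin^2\phi$ times its standard
value. At $730$~km and $17$~GeV this factor is $0.02$. OPERA, however, found ten
candidates, for a standard signal of $6.8$ and a background of $2.0$~\cite{OPERA}.
\vspace{11pt}

For $N\ge2$ the non-resonance hypothesis cannot simply be omitted from the
derivation of Eq.~(\ref{eq:flat}). Let $A$ be a $3\times3$ Hermitian matrix with
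zero diagonal, let $J$ be a spin one, and put
$H=p+A\otimes1+1\otimes(cJ_z+dJ_x)$, with the $J_z=0$ states active. The
expectation values of $A$ and $J_z$ stay zero in every active beam. Hence
$D_\alpha=0$, although $K$ is not a multiple of the identity. The next two results
cover resonant spectra as well.
\vspace{11pt}

The first uses the exact energies $E_k(p)=\sqrt{p^2+m_k^2}$. \emph{If the beams
conserve these energies for all $p$ in an interval, then, for any $N$ and any
spectrum,}
\begin{equation}
|V_{\alpha i}|^2=1/n\qquad\mbox{for all }\alpha\mbox{ and }i .
\label{eq:exact}
\end{equation}
Indeed, the functions $E_k(p)$ for distinct masses are analytic, and they are
linearly independent because their expansions at large $p$ form a Vandermonde
system. A resonance is a non-trivial linear relation among them, so it occurs
only at isolated momenta. On a subinterval free of these, Eq.~(\ref{eq:flat}) gives
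$H_{\alpha\alpha}=\tr H/n$, that is,
$\sum_kE_k(p)\,[\bra{\nu_\alpha}\Pi_k\ket{\nu_\alpha}-\tr\Pi_k/n]=0$. Every bracket
must vanish, which proves Eq.~(\ref{eq:exact}). Since $n\le6$, it requires
$|V_{e3}|^2\ge1/6$. Exact conservation is therefore excluded for every sterile
sector, including the nearly maximal ones found above.
\vspace{11pt}

The second result returns to $H=p+M/2p$ and bounds the long-time average
$\bar D_\alpha$. Let $m_0$ be the smallest known mass, and define
\begin{equation}
\hat P_{\alpha\beta}:=\sum_i|V_{\alpha i}|^2|V_{\beta i}|^2,\qquad
b_\beta:=\sum_i|V_{\beta i}|^2(m_i^2-m_0^2),\qquad
q_j:=\sum_\beta|U_{\beta j}|^2 .
\end{equation}
\emph{If $\Vert\eta\Vert\le1/8$, then, for any $N$ and any spectrum,}
\begin{equation}
2p\,\bar D_\alpha\ \ge\ \sum_\beta\hat P_{\alpha\beta}\,b_\beta-b_\alpha
-2\sum_{j:\,m_j<m_0}q_j\,(m_0^2-m_j^2),
\label{eq:robust}
\end{equation}
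\emph{with equality for $N=0$.} The last term is absent when no extra state is
lighter than $m_0$, and its size never exceeds $2m_0^2\,\tr\eta$.
\vspace{11pt}

To prove this, choose the basis of each degenerate level so that at most one
vector overlaps $\nu_\alpha$. The time-averaged state is then diagonal, with
weights $w_k=|U_{\alpha k}|^2$. The measurement changes the weights to
\begin{equation}
w'_k=\sum_\beta\bar P_{\alpha\beta}|U_{\beta k}|^2+\sum_{k'}w_{k'}|S_{kk'}|^2,\qquad
\bar P_{\alpha\beta}=\sum_kw_k|U_{\beta k}|^2\ge\hat P_{\alpha\beta},
\end{equation}
and $2p\bar D_\alpha=\sum_k(m_k^2-m_0^2)(w'_k-w_k)$. For $j>3$ we have
$S_{jj}=1-q_j\ge1-\Vert\eta\Vert$, while the Cauchy-Schwarz inequality gives
$\bar P_{\alpha\alpha}\ge(1-\Vert\eta\Vert)^2/3$. Therefore
$w'_j\ge\frac43(\frac78)^2w_j\ge w_j$. No extra state loses weight, and those with
$m_j\ge m_0$ contribute non-negatively. For the lighter ones,
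$\sum_{k\ne j}|S_{jk}|^2=q_j(1-q_j)$ shows that $w'_j-w_j\le2q_j$. For the known
states, $w'_i\ge\sum_\beta\hat P_{\alpha\beta}|V_{\beta i}|^2$. Adding the three
contributions gives Eq.~(\ref{eq:robust}).
\vspace{11pt}

For unitary $V$ at the reference point, the first two terms of
Eq.~(\ref{eq:robust}) add up to $0.21\Delta$ for the electron beam in the normal
ordering, and to $0.10\Delta$ for the muon beam in the inverted ordering. They
depend continuously on $V$ and not on the sterile masses, so they stay positive
for small $\eta$. In the normal ordering we can cover the full $3\sigma$ ranges of
the $|V_{\alpha i}|$ in Eq.~(4) of Ref.~\cite{Parke}. These give
$\hat P_{e\mu},\hat P_{e\tau}\ge0.057$, $\hat P_{ee}\ge0.39$ and $b_e\le0.039\Delta$,
while $\Vert\eta\Vert\le1/8$ gives $b_\mu+b_\tau\ge0.84\Delta$. The two terms then add
up to more than $0.02\Delta$.
\vspace{11pt}

One could also postulate a new interaction that prepares and distinguishes the
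individual sterile flavours. All $n$ states must then be kept. If oscillations
link all flavours and every beam conserves energy, Eq.~(\ref{eq:dir}) requires only
that $M$ have a constant diagonal $\bar m^2$. Put
$a_\alpha:=\sum_i|V_{\alpha i}|^2m_i^2$. \emph{Every such solution obeys}
\begin{equation}
(N+3)\,\eta_{\alpha\alpha}\ \ge\ 1-\frac{a_\alpha}{\max_\beta a_\beta},
\label{eq:count}
\end{equation}
\emph{and equality can be approached for all three flavours as $N\to\infty$.} The
inequality follows from $\bar m^2\ge a_\beta$ and
$\bar m^2-a_\alpha=\sum_{j>3}|U_{\alpha j}|^2m_j^2\le\eta_{\alpha\alpha}\tr M
=n\,\eta_{\alpha\alpha}\bar m^2$. For $m_1=0$ the ranges of Ref.~\cite{Parke} give
$a_e\le0.039\Delta$ and $a_\mu\ge0.37\Delta$, so $\eta_{ee}\le0.06$ calls for at least
twelve sterile flavours. The requirement weakens as the known masses become
degenerate.
\vspace{11pt}

To approach equality we let one heavy state shift the active block, an idea
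familiar from Ref.~\cite{SZ}. Let $M_0$ be any three-flavour mass-squared matrix with
distinct eigenvalues, and let $\bar m^2$ be its largest diagonal entry. Take
$M=(M_0\oplus0)+zz^T$, where $z$ has active part
$\xi_\alpha=\sqrt{\bar m^2-(M_0)_{\alpha\alpha}}$ and every sterile entry equal to
$\bar m$. This $M$ is non-negative with constant diagonal, and $N-1$ sterile
combinations are massless and unmixed. Eliminating the last sterile component
from the eigenvalue equation leaves
\begin{equation}
\Big[M_0+\frac{m^2}{m^2-N\bar m^2}\,\xi\xi^T\Big]\psi=m^2\psi .
\end{equation}
By interlacing, three eigenvalues stay bounded as $N\to\infty$, so they and their
eigenvectors tend to those of $M_0$. By the trace, the fourth is
$m_4^2=N\bar m^2+O(1)$. Relative to its sterile component, its active part is
$(m_4^2-M_0-\xi\xi^T)^{-1}\sqrt N\,\bar m\,\xi$. Hence
$N\eta_{\alpha\alpha}\to\xi_\alpha^2/\bar m^2$, as claimed.
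\vspace{11pt}

We turn to the other proposal of Ref.~\cite{AS}, three flavours with non-standard
interactions (NSI). Its premise is that matter effects have misled the extraction
of the oscillation parameters. We therefore give a test stated directly in terms
of $f(L):=1-P(\nu_e\to\nu_e)$. \emph{Let $H$ be a $3\times3$ Hamiltonian with equal
diagonal entries, and let $L_*=\pi/(E_{\max}-E_{\min})$. Then $f$ does not decrease
on $[0,L_*]$, and}
\begin{equation}
f(L_*)\ \ge\ \tfrac12\,\sup_Lf(L).
\label{eq:dip}
\end{equation}
In words, the first dip of the survival probability is at least half as deep as
any later one.
\vspace{11pt}

A shift, and a change of sign if necessary, brings the levels to $-a,0,b$ with
$0\le a\le b$. Let $w_1,w_2,w_3$ be their electron weights. The condition
$H_{ee}=\tr H/3$ reads $a(w_1-\frac13)=b(w_3-\frac13)$, so $w_3$ lies between $w_1$ and
$\frac13$. Each term of
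\begin{equation}
f=4w_1w_2\sin^2\frac{aL}{2}+4w_2w_3\sin^2\frac{bL}{2}+4w_1w_3\sin^2\frac{(a+b)L}{2}
\end{equation}
is non-decreasing up to $L_*$. There
$f=4w_1w_3+4w_2(w_1\sin^2\chi+w_3\cos^2\chi)$, with $\chi=aL_*/2\le\pi/4$. If
$w_3\ge w_1$, this is at least $2(w_1w_2+w_2w_3+w_1w_3)\ge\frac12\sup f$. Otherwise
$\frac13\le w_3<\frac12$, and it is at least $4w_3(1-w_3)\ge\frac89$. This proves
Eq.~(\ref{eq:dip}).
\vspace{11pt}

Reactor data violate this inequality by a wide margin. At Daya Bay, with
$L\le2$~km, $f$ stays below $0.1$ for $L/p\le0.8$~km/MeV, and within that range it
rises above $0.08$ and falls back below $0.04$~\cite{DB}. At JUNO, with
$L=52.5$~km, it exceeds $0.75$~\cite{JUNO}. These figures are conservative roundings
of the best-fit survival curves, and we attach no confidence level to them.
\vspace{11pt}

Suppose that the vacuum Hamiltonian satisfies the conjecture, and add any
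Hermitian potential, with any dependence on position and momentum, whose
eigenvalues spread over at most $2v$. By Duhamel's formula the evolution operator
changes by at most $vL$ in norm, apart from a phase. So does $\sqrt f$, which is
the norm of the non-electron part of the state. If $v<0.02\,\mathrm{km}^{-1}$, the
fall seen at Daya Bay is also present in the vacuum curve, which depends on $L/p$
alone. The point $L_*/p$ then lies in the Daya Bay range, and Eq.~(\ref{eq:dip})
gives
\begin{equation}
\sqrt{0.75}-(52.5\,\mathrm{km})\,v\ \le\ \sqrt2\,\big[\sqrt{0.1}+(2\,\mathrm{km})\,v\big].
\end{equation}
In either case $v>0.0075\,\mathrm{km}^{-1}$, or $2v>2.9\times10^{-12}$~eV. The
standard potential in the crust is about $10^{-13}$~eV, and global NSI fits allow
only a few times that value~\cite{Coloma}. Imposing the conjecture in matter
instead changes nothing for a momentum-independent potential, since equal diagonal
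entries at two momenta imply equal diagonal entries of $M$.
\vspace{11pt}

NSI at the source and the detector leave the frequencies, and thus $r$, unchanged.
The relation between $w_1$ and $w_3$ then gives $|U_{e3}|^2\ge0.32$. If the produced
and detected states each lie within a distance $\gamma\le|U_{e3}|$ of $\nu_e$, the
$\nu_3$ term of the survival amplitude has modulus at least
$(|U_{e3}|-\gamma)^2$. To bring this below $0.03$ takes $\gamma>0.39$, whereas the
limits on such couplings are of order $10^{-2}$ to $10^{-1}$~\cite{Biggio}.
\vspace{11pt}

Two limits of scope should be kept in mind. (a) At leading order in $1/p$ we have
not confronted every remaining case with data. These cases are solutions with
$\Vert\eta\Vert>0.45$ and a partly sterile solar pair, and exactly resonant spectra
for which Eq.~(\ref{eq:robust}) gives no positive bound. Equation~(\ref{eq:exact})
excludes them as exact solutions, but it relies on higher orders in $1/p$.
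(b) Equations~(\ref{eq:flat}) to (\ref{eq:bound}) apply to any constant Hermitian
Hamiltonian, and so to sterile neutrinos and NSI together, but our numerical
inputs come from analyses that treat the two separately.
\vspace{11pt}

The test with negligible matter effects that Ref.~\cite{AS} called for has now been
supplied by reactor experiments, and three flavours fail it.
Equations~(\ref{eq:sum}) and (\ref{eq:masses}) determine the sterile sectors that
could repair the failure, Eq.~(\ref{eq:45}) shows that they need nearly maximal
mixing or more, and Eq.~(\ref{eq:exact}) shows that none repairs it exactly. An
ideal measurement of the active flavours must therefore exchange energy with the
beam, and the apparatus has to be included in the energy balance.

\end{document}
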